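# A short proof of the quantitative fundamental theorem of algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrucci and Roy proved that if an ordered field $R$ has the intermediate value property for polynomials of degree at most $d^2$, then every nonconstant polynomial of degree at most $d$ over $R[i]$ has a root in $R[i]$. We give a short, self-contained proof, based on a single one-parameter family of symmetric matrices and Sylvester's criterion. We also show that the bound $d^2$ is optimal for every $d\ge5$.

## 1. Introduction

Let $R$ be an ordered field, not necessarily archimedean, and let $C=R[i]$ with $i^2=-1$. Consider the following properties.

- $\mathrm{IVT}_N$: if $f\in R[X]$ has degree at most $N$, and $a<b$ in $R$ satisfy $f(a)f(b)<0$, then $f$ has a root $c\in R$ with $a<c<b$.
- $\mathrm{FTA}_d$: every nonconstant polynomial in $C[X]$ of degree at most $d$ has a root in $C$.

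**Theorem 1** (Perrucci and Roy [7]). *For every ordered field and every $d\ge1$, $\mathrm{IVT}_{d^2}$ implies $\mathrm{FTA}_d$.*

### Previous work

Perrucci and Roy asked for the least positive integer $\alpha(d)$ such that $\mathrm{IVT}_{\alpha(d)}$ implies $\mathrm{FTA}_d$. They showed that Laplace's classical proof gives only an exponential bound. They then obtained $\alpha(d)\le d^2$ by refining Eisermann's real-algebraic proof [3] of the fundamental theorem of algebra.

Their argument uses Cauchy indices and their inversion formula, algebraic winding numbers and their product formula, the structure theorem for subresultants, a generalization of Sturm chains, a subdivision of rectangles, and a two-stage homotopy. Their later papers [8, 9] develop these tools further. To my knowledge, [7] contains the only proof of Theorem 1 in the literature, and $\alpha(d)$ has not been determined.

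### What is new

The main contribution is the proof of Theorem 1 in Section 2. From an irreducible polynomial over $C$ of degree between $2$ and $d$, we construct a symmetric matrix $H(t)$ with three properties:

- it is nonsingular for $0\le t\le1$;
- it is positive definite at $t=0$;
- it has a zero on its diagonal at $t=1$.

Its leading principal minors have degree at most $d^2$ in $t$, so $\mathrm{IVT}_{d^2}$ makes this impossible.

The prerequisites are divisibility of polynomials and completing the square. The proof uses no Cauchy indices, winding numbers, Sturm chains or subresultants. It assumes no form of the fundamental theorem of algebra, and it uses no real closure or splitting field.

In Section 3, which is not needed for Theorem 1, we answer the question of Perrucci and Roy.

**Theorem 2.** *We have $\alpha(d)=d^2$ for all $d\ge5$. The remaining values are $\alpha(1)=1$, $\alpha(2)=2$ and $\alpha(3)=\alpha(4)=3$.*

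### Sources of the ideas

The matrix we use is the classical Bézout matrix of the real and imaginary parts of a polynomial. Over the complex numbers, Hermite [4] showed that it is positive definite exactly when all the roots lie in one open half-plane (the lower one, with our signs). See also the survey [5]. We do not use this theorem, which presupposes that the roots exist, but it suggests the proof: move the roots along straight lines from $-i$ to their true positions, and detect the moment when one meets the real axis.

Lemma 4 below consists of classical facts. Lemma 3 is a bounded-degree version of a continuity argument familiar in stability theory. Both are proved in full. The new step is to combine them with irreducibility, which removes any need to speak of roots.

Two other proofs of the fundamental theorem of algebra are related in spirit. Derksen [2] treats odd $d$ using the $d^2$-dimensional space of Hermitian matrices, and Basu [1] uses interlacing polynomials over the real numbers.

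## 2. Proof of Theorem 1

All intervals are intervals of $R$. A bar denotes conjugation in $C$, applied coefficientwise to polynomials and vectors.

A symmetric matrix $H$ over $R$ is *positive semidefinite* if $v^\top Hv\ge0$ for all vectors $v$ over $R$. It is *positive definite* if $v^\top Hv>0$ for all $v\neq0$. We use two textbook facts.

- **(L1)** $H$ is positive definite if and only if it is positive semidefinite and nonsingular.
- **(L2)** (Sylvester's criterion.) $H$ is positive definite if and only if all its leading principal minors are positive.

Both hold over every ordered field. Completing squares diagonalizes the quadratic form, and (L1) is clear for diagonal matrices. In (L2), either condition forces the top left entry $h$ to be positive. Completing the first square then replaces $H$ by $\operatorname{diag}(h,H')$ without changing definiteness or the leading principal minors, and induction applies to $H'$.

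### 2.1. Definiteness persists

This lemma is the only place where the intermediate value property is used.

**Lemma 3.** *Assume $\mathrm{IVT}_N$. Let $H(T)$ be a symmetric matrix over $R[T]$ whose entries and leading principal minors have degree at most $N$. Suppose that $H(0)$ is positive semidefinite and that $H(t)$ is nonsingular for all $t\in[0,1]$. Then $H(1)$ is positive definite.*

*Proof.* By (L1) and (L2), the leading principal minors are positive at $0$. In particular they have finitely many roots. Suppose one of them has a root in $[0,1]$, and let $c>0$ be the least root in $[0,1]$ of any of them.

By $\mathrm{IVT}_N$, they are all positive on $[0,c)$, so $H(t)$ is positive definite there. For each $v\ne0$, the polynomial $v^\top H(T)v$ is therefore positive on $[0,c)$, and by $\mathrm{IVT}_N$ it cannot be negative at $c$. Thus $H(c)$ is positive semidefinite, and hence positive definite by (L1). This contradicts (L2), since a leading principal minor vanishes at $c$.

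So the leading principal minors have no root in $[0,1]$. By $\mathrm{IVT}_N$ they are positive at $1$, and (L2) applies. ∎

### 2.2. The Bézout matrix

Let $P\in C[X]$ be monic of degree $n\ge1$. Write $P=U+iV$ with $U,V\in R[X]$, so that $U$ is monic of degree $n$ and $\deg V<n$. Define a symmetric $n\times n$ matrix $H_P=(h_{jk})$ over $R$ by

$$
\frac{U(X)V(Y)-V(X)U(Y)}{X-Y}=\sum_{j,k=0}^{n-1}h_{jk}X^jY^k. \tag{1}
$$

**Lemma 4.**

(a) *The entry $h_{n-1,n-1}$ is the coefficient of $X^{n-1}$ in $V$.*

(b) *If $P$ and $\overline P$ are coprime, then $H_P$ is nonsingular.*

(c) *If $P=(X+i)^n$, then $H_P$ is positive semidefinite.*

*Proof.* Write

$$
\frac{U(X)-U(Y)}{X-Y}=\sum_{j=0}^{n-1}U_j(Y)X^j,\qquad
\frac{V(X)-V(Y)}{X-Y}=\sum_{j=0}^{n-1}V_j(Y)X^j .
$$

Then $U_j$ is monic of degree $n-1-j$, and $V_{n-1}=0$. The numerator in (1) equals

$$
V(Y)\bigl(U(X)-U(Y)\bigr)-U(Y)\bigl(V(X)-V(Y)\bigr).
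$$

Hence row $j$ of $H_P$ is the coefficient vector of $VU_j-UV_j$.

(a) For $j=n-1$, this polynomial is $V$.

(b) A common factor of $U$ and $V$ divides $P$ and $\overline P$, so $U$ and $V$ are coprime. Suppose that $\sum_j c_j(VU_j-UV_j)=0$ with $c_j\in R$. Then $U$ divides $\sum_jc_jU_j$, which has degree less than $n$ and is therefore zero. The $U_j$ have distinct degrees, so all $c_j$ vanish.

(c) Put $p=(X+i)(Y-i)$ and $q=(X-i)(Y+i)$. Then $p-q=-2i(X-Y)$ and

$$
p^n-q^n=P(X)\overline P(Y)-\overline P(X)P(Y)=-2i\bigl(U(X)V(Y)-V(X)U(Y)\bigr).
$$

So the polynomial (1) equals

$$
\frac{p^n-q^n}{p-q}=\sum_{m=0}^{n-1}p^mq^{n-1-m}=\sum_{m=0}^{n-1}W_m(X)\overline{W_m}(Y),
$$

where $W_m=(X+i)^m(X-i)^{n-1-m}$. Let $w_m\in C^n$ be the coefficient vector of $W_m$. For $v\in R^n$ we get

$$
v^\top H_Pv=\sum_m (v^\top w_m)\,\overline{(v^\top w_m)}\ \ge\ 0. \qquad ∎
$$

### 2.3. The deformation

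Assume $\mathrm{IVT}_{d^2}$, and suppose that some nonconstant polynomial over $C$ of degree at most $d$ has no root in $C$. Take a monic irreducible factor

$$
F=\sum_{k=0}^n a_kX^{n-k},\qquad a_0=1,\quad 2\le n\le d.
$$

**Step 1: we may assume that $a_1=0$ and $a_n\notin R$.** Invertible affine substitutions preserve irreducibility. Replacing $F$ by $F(X-a_1/n)$ makes $a_1=0$. Since $F$ is irreducible of degree at least $2$, we have $a_n\neq0$.

If $a_n\in R$, choose $\lambda=x+i$ with $x\in R$ and $\lambda^n\notin R$. This is possible because $R$ is infinite and the imaginary part of $(x+i)^n$ is a nonzero polynomial $nx^{n-1}+\cdots$ in $x$. Now replace $F$ by $\lambda^nF(X/\lambda)$, which multiplies each $a_k$ by $\lambda^k$.

**Step 2: a family of nonsingular matrices.** For $t\in R$, define

$$
P_t(X)=\sum_{k=0}^n a_k\,t^k\bigl(X+(1-t)i\bigr)^{n-k},\qquad H(t)=H_{P_t}. \tag{2}
$$

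Each $P_t$ is monic of degree $n$, and its coefficient of $X^{n-1}$ is $n(1-t)i$. Also $P_0=(X+i)^n$ and $P_1=F$.

For $0<t\le1$, the polynomial

$$
P_t=t^nF\!\left(\frac{X+(1-t)i}{t}\right)
$$

is irreducible. It has a coefficient outside $R$, namely $n(1-t)i$ if $t<1$, and $a_n$ if $t=1$. Thus $P_t$ and $\overline{P_t}$ are distinct monic irreducible polynomials, so they are coprime. The polynomials $P_0=(X+i)^n$ and $\overline{P_0}=(X-i)^n$ are coprime as well. By Lemma 4(b), $H(t)$ is nonsingular for all $t\in[0,1]$.

**Step 3: degrees.** Formula (2) expresses $P_t(X)$ as a polynomial of total degree at most $n$ in $(X,t)$. The corresponding polynomial (1) therefore has total degree at most $2n-1$ in $(X,Y,t)$. So the entries of $H(t)$ are polynomials in $t$ with

$$
\deg h_{jk}\le 2n-1-j-k\le n^2 .
$$

The leading principal minor of order $m$ is a signed sum of products $\prod_{j=0}^{m-1}h_{j,\pi(j)}$, where $\pi$ permutes $\{0,\dots,m-1\}$. Its degree is therefore at most

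$$
\sum_{j=0}^{m-1}\bigl(2n-1-j-\pi(j)\bigr)=m(2n-m)\le n^2\le d^2 .
$$

**Step 4: the contradiction.** By Lemma 4(c), $H(0)$ is positive semidefinite. By Steps 2 and 3, Lemma 3 applies with $N=d^2$, so $H(1)$ is positive definite. But $H(1)=H_F$ and $a_1=0$, so by Lemma 4(a) the last diagonal entry of $H(1)$ is zero. This contradiction proves Theorem 1. ∎

## 3. The bound is optimal: proof of Theorem 2

### 3.1. The case $d\ge5$

By Theorem 1, it suffices to construct a subfield $R\subset\mathbb R$ that satisfies $\mathrm{IVT}_{d^2-1}$ but not $\mathrm{FTA}_d$. We translate this into a question about indices of subgroups of a Galois group. Shipman [10] uses this kind of translation for axioms of the form "every polynomial of degree $n$ has a root".

Choose real numbers $x_1,y_1,\dots,x_d,y_d$ that are algebraically independent over $\mathbb Q$. Put $z_j=x_j+iy_j$ and

$$
L=\mathbb Q(i)(z_1,\dots,z_d,\overline z_1,\dots,\overline z_d)\subset\mathbb C .
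$$

The $2d$ generators are algebraically independent over $\mathbb Q(i)$. So the product of alternating groups $G_0=A_d\times A_d$ acts faithfully on $L$, fixing $i$, with the first factor permuting the $z_j$ and the second the $\overline z_j$.

Complex conjugation $\kappa$ also acts on $L$, and $\kappa(\sigma,\tau)\kappa=(\tau,\sigma)$. Let $G=G_0\cup G_0\kappa$, and let $K$ be the fixed field of the group $G$. Then $K\subset\mathbb R$, and $L/K$ is Galois with group $G$.

**Lemma 5.** *Every proper subgroup $J$ of $G$ containing $\kappa$ has index at least $d^2$.*

*Proof.* Put $J_0=J\cap G_0$. Then $[G:J]=[G_0:J_0]$, and $J_0$ is invariant under exchanging the two factors. So its two projections are the same subgroup $S\le A_d$. Recall that $A_d$ is simple.

Suppose that $S\neq A_d$, and let $m=[A_d:S]$. The action of $A_d$ on the cosets of $S$ is faithful, so $d!/2\le m!$, which forces $m\ge d$. Since $J_0\subset S\times S$, its index is at least $d^2$.

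Suppose that $S=A_d$. Then $\{\sigma:(\sigma,1)\in J_0\}$ is a normal subgroup of $A_d$. If it were all of $A_d$, exchanging the factors would give $J_0=G_0$, and so $J=G$. Hence it is trivial. Thus $|J_0|=|A_d|$, and the index is $d!/2\ge d^2$. ∎

We use the following standard fact [6, Chapter VI, Theorem 1.12]. For any field $E$ with $K\subset E\subset\mathbb C$, the extension $LE/E$ is Galois, and restriction to $L$ identifies its group with the subgroup $G_E=\operatorname{Gal}(L/L\cap E)$ of $G$.

By Zorn's lemma, choose a field $R$ that is maximal subject to $K\subset R\subset\mathbb R$ and $L\cap R=K$. Give it the order of $\mathbb R$. Then $\operatorname{Gal}(LR/R)=G$.

*The field $R$ does not satisfy $\mathrm{FTA}_d$.* The subgroup $G_0$ has index $2$ and fixes $i$, so its fixed field in $LR$ is $C=R[i]$. The polynomial $\prod_j(X-z_j)$ is fixed by $G_0$, but none of its roots is. So it lies in $C[X]$ and has no root in $C$.

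*The field $R$ satisfies $\mathrm{IVT}_{d^2-1}$.* Let $\xi\in\mathbb R\setminus R$ be algebraic over $R$, and put $E=R(\xi)$. By the maximality of $R$, the subgroup $G_E$ is proper. It contains $\kappa$ because $E\subset\mathbb R$. Moreover,

$$
|G|=[LR:R]\le[LE:R]=|G_E|\,[E:R].
$$

Lemma 5 now gives $[E:R]\ge d^2$. Hence every real root of a nonzero polynomial over $R$ of degree less than $d^2$ lies in $R$. The intermediate value theorem in $\mathbb R$ then gives $\mathrm{IVT}_{d^2-1}$ for $R$.

### 3.2. The cases $d\le4$

*Upper bounds.* The property $\mathrm{FTA}_1$ always holds. The property $\mathrm{IVT}_2$ gives square roots of nonnegative elements of $R$. The usual formulas then give square roots in $C$ and solve all quadratic equations over $C$.

The property $\mathrm{IVT}_3$ also gives cube roots in $R$. To find cube roots in $C$, it therefore suffices to treat $u\in C$ with $u\overline u=1$. By $\mathrm{IVT}_3$, there is $x\in[-1,1]$ with $4x^3-3x=\operatorname{Re}u$. For $z=x+i\sqrt{1-x^2}$, the element $z^3$ has norm $1$ and the same real part as $u$. So $z$ or $\overline z$ is a cube root of $u$. The formulas of Cardano and Ferrari now give $\mathrm{FTA}_4$.

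*Lower bounds.* The field $\mathbb Q$ satisfies $\mathrm{IVT}_1$, but $X^2-2$ has no root in $\mathbb Q[i]$. The field $R$ of real constructible numbers satisfies $\mathrm{IVT}_2$. However, $X^3-2$ has no root in $R[i]$, because every element of $R[i]$ has degree a power of $2$ over $\mathbb Q$.

This proves Theorem 2. ∎
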